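\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MAut}{\mathrm{MAut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\eps}{\varepsilon}

\title{On the Minimum Distances and Automorphism Groups of Narrow-Sense Antiprimitive BCH Codes of Length $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

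\begin{document}
\maketitle

\begin{abstract}
Let $d$ be the minimum distance of the narrow-sense BCH code over $\gf(q)$ of length $q+1$ and designed distance $\delta$. Liu, Ding, Mesnager, Tang and Tonchev proved that if $q$ is a power of $\delta$, then $d=\delta+1$ and the automorphism group is $3$-transitive. This paper treats arbitrary $\delta$. We define an explicit $\eps\in\{0,1,2\}$ and prove that
$\delta+\eps\le d\le \delta+3+24\,\delta\log_q\delta$
for all $2\le\delta\le(q+1)/2$, with $d=\delta+\eps$ as soon as $q\ge(15(\delta+3)!)^2$. This threshold cannot be replaced by a polynomial in $\delta$. For $q\ge 11$ and $3\le\delta\le(q-2)/2$ we determine the full automorphism group, which solves a problem posed by those authors. The group is $3$-transitive if and only if $\delta$ is a power of the characteristic. Finally, if $q$ is a power of $\rho$ and $\delta=q/\rho$, then $d=(q-1)/(\rho-1)$, and the minimum weight codewords hold a $3$-design whose blocks include the maximum scattered $\gf(\rho)$-linear sets of the projective line.
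\end{abstract}

\section{Introduction}

Let $q=p^m$ with $p$ prime. An \emph{$[n,k,d]_q$ code} is a subspace of $\gf(q)^n$ of dimension $k$ and minimum Hamming distance $d$. Suppose that $\gcd(n,q)=1$, and fix a primitive $n$th root of unity $\xi$. The \emph{narrow-sense BCH code} $\C_{(q,n,\delta,1)}$ is the largest cyclic code of length $n$ over $\gf(q)$ that has $\xi,\dots,\xi^{\delta-1}$ among its zeros. Its minimum distance is at least the \emph{designed distance} $\delta$, and the true value is usually hard to find. We consider the antiprimitive length $n=q+1$. We write $\C_\delta=\C_{(q,q+1,\delta,1)}$ and denote the minimum distance of this code by $d(q,\delta)$.

The case $\delta=3$ was studied in \cite{DT,XWLC}, and the case $\delta=4$ with $q$ even in \cite{TD}. Liu, Ding, Mesnager, Tang and Tonchev \cite{LDMTT} considered the case where $q$ is a power of $\delta$. They proved that $d(q,\delta)=\delta+1$, that $\PGL(2,q)$ acts on the code by monomial maps, and that the minimum weight codewords hold the Witt design $S(3,\delta+1,q+1)$. They asked for the full automorphism groups. Since then, Wu and Zhou \cite{WZ} have given the monomial action for every power $\delta<q$ of $p$. A theorem of Wang, Wu and Hu \cite{WWH} shows that, for such $\delta$, the weight $\delta+1$ occurs only if $q$ is a power of $\delta$. Baek and Kim \cite{BK} determined the automorphism group of the minimum weight design for $\delta=4$ and $q=2^m$ with $m\ge5$ odd. To our knowledge, neither the minimum distance nor the automorphism group has been determined for general $\delta$.

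In this paper we drop the hypothesis that $q$ is a power of $\delta$. We determine the automorphism group, and hence all $3$-transitive members of the family, apart from a few boundary cases. For every $\delta$ we determine $d(q,\delta)$ for all $q$ beyond an explicit bound. The answer is $\delta$, $\delta+1$ or $\delta+2$, and it involves a parity obstruction that occurs even when $\delta$ is not a prime power. For all $q$ and $\delta$ we give an upper bound, which shows that the BCH bound is asymptotically sharp when $\delta\to\infty$ and $\delta=q^{o(1)}$. We also find an infinite family of $3$-transitive codes whose exact minimum distance is far above $\delta$.

Several of the methods have precedents. Squares of shortened codes are used to recognise Reed--Solomon codes in \cite{CGGOT}. Cohen \cite{Cohen} obtained the minimum distance of long binary primitive BCH codes, also with a factorial threshold. Counting split polynomials through the singular locus of a complete intersection follows Sawin \cite{Sawin}. The lower bounds in Section~\ref{sec:ppower} use R\'edei's method for lacunary polynomials \cite{Redei}, and a related Frobenius substitution appears in \cite{BK}.

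The paper is organized as follows. Section~\ref{sec:prel} describes the supports of codewords and collects the tools. Section~\ref{sec:aut} determines the automorphism groups. Section~\ref{sec:dist} deals with the minimum distance for arbitrary $\delta$, and Section~\ref{sec:ppower} with the $3$-transitive codes. Section~\ref{sec:concl} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec:prel}

Throughout, $q=p^m$ and $2\le\delta\le(q+1)/2$. We let $\Omega$ be an algebraic closure of $\gf(q)$, and we put $\bar a=a^q$ and $U=\{u\in\gf(q^2):u\bar u=1\}$. The space of polynomials over $\Omega$ of degree at most $r$ is $P_r$, with $P_{-1}=0$. We also regard $P_r$ as the space of binary forms of degree $r$ in $X,Y$. For $S\subseteq U$ we put $F_S=\prod_{u\in S}(X-u)$.

\subsection{The codes and the supports of their codewords}

With coordinates indexed by $U$, we have
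\[
\C_\delta=\Big\{(c_u)\in\gf(q)^U:\ \sum_{u\in U}c_uu^j=0\ \text{ for }1\le|j|\le\delta-1\Big\}.
\]
The dimension is $q-2\delta+3$. The BCH and Singleton bounds give $\delta\le d(q,\delta)\le2\delta-1$. For $0\le k\le\delta-1$ define
\[
W_k=\{AX^\delta+B:\ A,B\in P_k\}\subseteq P_{\delta+k}.
\]
This space has dimension $2k+2$. The next lemma extends criteria used in \cite{LDMTT} for $k=0,1$.

\begin{lemma}\label{lem:support}
Let $S\subseteq U$ and $|S|=\delta+k$ with $0\le k\le\delta-1$. Then $S$ contains the support of a nonzero codeword of $\C_\delta$ if and only if $F_S\in W_k$.
\end{lemma}

\begin{proof}
The existence of such a codeword is a rank condition, so we may extend scalars to $\Omega$. For $c\in\Omega^S$ define a functional on $P_{2\delta-2}$ by $L_c(f)=\sum_{u\in S}c_uu^{1-\delta}f(u)$. Since $|S|\le2\delta-1$, the map $c\mapsto L_c$ is a bijection onto the functionals that vanish on $F_SP_{\delta-2-k}$. The vector $c$ satisfies the parity checks exactly when $L_c$ is a multiple of the functional that extracts the coefficient of $X^{\delta-1}$. So a nonzero solution exists exactly when this coefficient vanishes in $X^iF_S$ for $0\le i\le\delta-2-k$. This says that $X^{k+1},\dots,X^{\delta-1}$ do not occur in $F_S$.
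\end{proof}

\subsection{The unit circle and the projective line}\label{sec:cayley}

Fix $\omega\in\gf(q^2)\setminus\gf(q)$. The substitution $u=(x-\omega)/(x-\bar\omega)$ maps $\PG(1,q)$ onto $U$, and it turns $x\mapsto x^q$ into $u\mapsto u^{-q}$. For $F=\sum_i f_iX^i\in P_n$ put
\[
\widetilde F=\sum_i f_i(x-\omega)^i(x-\bar\omega)^{n-i},\qquad F^*=\sum_i\bar f_{n-i}X^i .
\]
Conjugating the coefficients of $\widetilde F$ gives $\widetilde{F^*}$. Thus $\widetilde F$ has coefficients in $\gf(q)$ if $F^*=F$. Since $W_k^*=W_k$, the space $\widetilde W_k$ is defined over $\gf(q)$.

By \cite[Section 3.1]{LDMTT}, the linear fractional maps that preserve $U$ are
\begin{equation}\label{eq:mu}
\mu(u)=\frac{\bar\beta u+\bar\alpha}{\alpha u+\beta},\qquad \alpha,\beta\in\gf(q^2),\quad\alpha\bar\alpha\ne\beta\bar\beta .
\end{equation}
They form a group $\Stab_U$, which acts on $U$ as $\PGL(2,q)$ acts on $\PG(1,q)$.

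\subsection{Tools from group theory and algebraic geometry}

Besides the Hasse--Weil bound, we use three published results. The first depends on the classification of finite simple groups.

\begin{theorem}[{Jones \cite[Theorem 1.2]{Jones}}]\label{thm:jones}
Let $G$ be a primitive permutation group of degree $n$ that contains a cycle of length $n-2\ge2$. Then either $G\supseteq A_n$, or $n=r+1$ for a prime power $r$ and $\PGL(2,r)\le G\le\PGaL(2,r)$.
\end{theorem}

\begin{theorem}[{Castelnuovo \cite[Theorem 3.11.3]{Sti}}]\label{thm:cast}
Let a function field $L$ over $\Omega$ be the compositum of two function fields of genera $g_1,g_2$, over which it has degrees $n_1,n_2$. Then $L$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.
\end{theorem}

\begin{theorem}[Katz \cite{Katz}]\label{thm:katz}
A closed subscheme of $\mathbb A^N_\Omega$ defined by $e\ge1$ equations of degree at most $D$ has sum of compactly supported $\ell$-adic Betti numbers at most $6\cdot2^e(eD+3)^{N+1}$.
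\end{theorem}

The following estimate is a form of the Lefschetz theorem for singular complete intersections (see Skorobogatov \cite{Sko}). We include a proof because we need the constant.

\begin{lemma}\label{lem:count}
Let $V\subset Z=(\PP^1)^N$ be the zero scheme of $e\ge1$ sections of an ample line bundle, all defined over $\gf(q)$. Suppose that $\dim V=r=N-e$ and that the non-smooth locus of $V$ has dimension at most $s$, where $s\ge0$. Let $b$ be the sum of the $\ell$-adic Betti numbers of $V$. Then
\[
\big|\#V(\gf(q))-q^{-e}(q+1)^N\big|\le(b+2^N)\,q^{(r+s+1)/2}.
\]
\end{lemma}

\begin{proof}
All cohomology is taken over $\Omega$. The complement $Z\setminus V$ is a union of $e$ affine open sets, so its cohomology vanishes in degrees at least $N+e$. Hence $H^i_V(Z)\cong H^i(Z)$ for $i>N+e$.

Let $\iota:V\to Z$ be the inclusion. As $V$ is a local complete intersection, $\Ql[r]$ is perverse on $V$ \cite[Lemma III.6.5]{KW}. So is $\iota^!\Ql(e)[r+2e]$, which is a twist of its Verdier dual. The Gysin morphism from the first to the second is an isomorphism over the smooth locus. Its kernel and cokernel are therefore perverse sheaves with support of dimension at most $s$, and they have no cohomology in degrees above $s$. It follows that
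\[
H^i(V)\cong H^{i+2e}_V(Z)(e)\cong H^{i+2e}(Z)(e)\qquad(i>r+s+1).
\]
Now compare the trace formulas for $\#V(\gf(q))$ and $q^{-e}\#Z(\gf(q))$. The terms with $i>r+s+1$ cancel. At most $b+2^N$ eigenvalues remain, and each has absolute value at most $q^{(r+s+1)/2}$ by Deligne's theorem \cite{Del}.
\end{proof}

\section{Automorphism groups of the codes}\label{sec:aut}

In this section $q\ge11$ and $3\le\delta\le(q-2)/2$. We view vectors in $\Omega^U$ as functions of $u$. The functions $1,u,\dots,u^q$ form a basis. For subspaces $E,E'$, let $EE'$ be the span of the products of their elements, and let $E_T$ be the subspace of $E$ vanishing on $T\subseteq U$.

A \emph{monomial map} has the form $\phi(v)(u)=a_uv(gu)$, where $g$ permutes $U$ and all $a_u\ne0$. Let $\phi^\vee$ be the map with the same $g$ and with multipliers $a_u^{-1}$. Then $\phi^\vee(E^\perp)=\phi(E)^\perp$ and $\dim\phi(E)^2=\dim E^2$. The group $\MAut(\C_\delta)$ consists of the monomial maps over $\gf(q)$ that preserve $\C_\delta$. The group $\Aut(\C_\delta)$ also allows automorphisms of $\gf(q)$.

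Put $\kappa=q+2-2\delta\ge4$ and define the generalized Reed--Solomon codes
\[
H=u^\delta P_{\kappa-1},\qquad R=H^\perp=u^{1-\delta}P_{2\delta-2}.
\]
The lifts of $\C_\delta$ and its dual to $\Omega$ are
\[
C=\langle1\rangle\oplus H,\qquad D=C^\perp=\langle u^j:1\le|j|\le\delta-1\rangle=u^{1-\delta}W_{\delta-2}.
\]
The main step is to recover $H$ from $C$.

\begin{lemma}\label{lem:H}
Every monomial map $\phi$ that preserves $C$ also preserves $H$.
\end{lemma}

\begin{proof}
Suppose first that $\delta\ge4$. Put $H'=\phi(H)$, and let $T\subset U$ have $\kappa-4$ elements. Then $H_T=u^\delta F_TP_3$ and $H'_T=\phi(H_{gT})$ are $4$-dimensional subspaces of the $5$-dimensional space $C_T$. Moreover, $\dim(H_T')^2\le\dim P_6=7$.

Assume that $H_T'\ne H_T$. Then $E=H_T\cap H'_T$ has dimension $3$, and $H'_T$ contains a vector $w=1+h$ with $h\in H$. Write $E=u^\delta F_TE_0$ with $E_0\subset P_3$. The space $E_0$ contains polynomials of three different degrees, so $E_0^2$ contains polynomials of five different degrees. As $|U\setminus T|\ge7$, we get $\dim E^2\ge5$.

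Let $f\in P_3$ be such that $w\,u^\delta F_Tf$ lies in $H_T^2=u^{2\delta}F_T^2P_6$. Then for some $f_1\in P_6$ we have $wf=u^\delta F_Tf_1$ outside $T$. This equation also holds on $T$, where both sides vanish. Hence
\[
f=u^\delta F_Tf_1-hf\in u^\delta P_{\kappa+2}=\langle u^\delta,\dots,u^{q+4-\delta}\rangle\subseteq\langle u^4,\dots,u^q\rangle ,
\]
which forces $f=0$. So $wE$ has dimension $3$ and meets $E^2$ trivially. This gives $\dim(H'_T)^2\ge8$, a contradiction. Thus $H_T\subseteq H'$ for every $T$. The spaces $H_T$ span $H$ by Lagrange interpolation, so $H'=H$.

Now let $\delta=3$. Then $D^2=\langle u^j:|j|\le4\rangle$. The space $\{v:vD\subseteq D^2\}$ is a cyclic code. It is therefore spanned by those $u^j$ for which $j\pm1$ and $j\pm2$ all lie in $[-4,4]$ modulo $q+1$. Since $q+1\ge12$, these are the $u^j$ with $|j|\le2$, and the space equals $R$. The map $\phi^\vee$ preserves $D$, so it preserves $R$. Hence $\phi$ preserves $H$.
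\end{proof}

For $\mu$ as in \eqref{eq:mu}, consider the monomial map of \cite{LDMTT},
\[
\psi_\mu(v)(u)=(\alpha u+\beta)^{(q+1)(\delta-1)}\,v(\mu u).
\]
Its multipliers lie in $\gf(q)^*$. We have $(\alpha u+\beta)^{q+1}=(\alpha u+\beta)(\bar\beta u+\bar\alpha)/u$ on $U$. Therefore
\begin{equation}\label{eq:subst}
\psi_\mu\big(u^{1-\delta}f(u)\big)=u^{1-\delta}(\alpha u+\beta)^{2\delta-2}f(\mu u)\qquad(f\in P_{2\delta-2}).
\end{equation}
So $\psi_\mu$ acts on $R$ as a linear substitution acts on binary forms. The next lemma is a case of a theorem of D\"ur \cite{Dur}.

\begin{lemma}\label{lem:RS}
Every monomial map $\psi$ that preserves $R$ is a scalar multiple of some $\psi_\mu$.
\end{lemma}

\begin{proof}
Let $g$ be the permutation of $\psi$. Given four points of $U$, choose a set $T$ of $2\delta-3$ other points. Then $\psi$ maps $u^{1-\delta}F_{gT}P_1$ onto $u^{1-\delta}F_TP_1$. Dividing the images of $u^{2-\delta}F_{gT}$ and $u^{1-\delta}F_{gT}$ shows that $g$ is linear fractional on $U\setminus T$. So $g$ preserves all cross-ratios, and $g=\mu$ for some $\mu\in\Stab_U$.

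The map $\psi\psi_\mu^{-1}$ is diagonal. It preserves the line $R_T$ whenever $|T|=2\delta-2$, so its multipliers are constant outside every such $T$. Hence it is a scalar.
\end{proof}

\begin{theorem}\label{thm:aut}
Let $q\ge11$ and $3\le\delta\le(q-2)/2$. Put $M=\Stab_U$ if $\delta$ is a power of $p$, and $M=\{u\mapsto\zeta u^{\pm1}:\zeta\in U\}$ otherwise. Then
\[
\MAut(\C_\delta)=\{\lambda\psi_\mu^\vee:\ \lambda\in\gf(q)^*,\ \mu\in M\},
\]
and $\Aut(\C_\delta)$ is generated by this group and the map $v(u)\mapsto v(u^{1/p})^p$. The permutation group induced by $\Aut(\C_\delta)$ on $U$ is
\begin{enumerate}
\item[(1)] $\PGaL(2,q)$ if $\delta$ is a power of $p$;
\item[(2)] the group $\{u\mapsto\zeta u^{p^i}\}$ of order $2m(q+1)$ otherwise.
\end{enumerate}
In particular, $\Aut(\C_\delta)$ is $3$-transitive if and only if $\delta$ is a power of $p$. In all other cases it is not even $2$-transitive.
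\end{theorem}

\begin{proof}
Let $\phi\in\MAut(\C_\delta)$. By Lemmas \ref{lem:H} and \ref{lem:RS}, $\phi^\vee$ is a scalar multiple of some $\psi_\mu$. It remains to decide which $\psi_\mu$ preserve $D$.

By \eqref{eq:subst}, this happens exactly when the linear substitution given by $\mu$ preserves $W_{\delta-2}$. We have
\[
W_{\delta-2}=W_0P_{\delta-2},\qquad W_0=\{f\in P_\delta:fP_{\delta-2}\subseteq W_{\delta-2}\}.
\]
So the condition is that the substitution preserves $W_0=\langle X^\delta,Y^\delta\rangle$. This means that $(\alpha X+\beta Y)^\delta$ and $(\bar\beta X+\bar\alpha Y)^\delta$ lie in $W_0$. That holds exactly when $\alpha\beta=0$ or $p$ divides $\binom\delta i$ for all $0<i<\delta$. The first alternative gives the maps $u\mapsto\zeta u^{\pm1}$. The second says that $\delta$ is a power of $p$.

Raising the parity checks to the $p$th power shows that $v(u)\mapsto v(u^{1/p})^p$ preserves $\C_\delta$. Its field automorphism generates the Galois group of $\gf(q)$, so together with $\MAut(\C_\delta)$ it generates $\Aut(\C_\delta)$. Statements (1) and (2) follow, since $u^{p^m}=u^{-1}$ on $U$. The group in (2) is not $2$-transitive because $2m<q$.
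\end{proof}

Of the codes in \cite{LDMTT}, Theorem~\ref{thm:aut} omits only $(q,\delta)=(9,3)$ and the codes with $\delta=2$, which are generalized Reed--Solomon codes. The upper limit on $\delta$ is needed. Indeed, let $q\equiv3\pmod 4$, $\delta=(q-1)/2$ and $\chi(u)=u^{(q+1)/2}$. Then $C=\langle1,\chi,\chi u,\chi u^{-1}\rangle$ has the extra automorphism $v(u)\mapsto\chi(u)v(\chi(u)u)$.

\section{Minimum distances for arbitrary designed distance}\label{sec:dist}

The following quantity will turn out to be the excess of the minimum distance over $\delta$ when $q$ is large.

\begin{definition}\label{def:eps}
Put $\eps(q,\delta)=0$ if $\delta\mid q+1$. Put $\eps(q,\delta)=2$ in each of the following cases:
\begin{enumerate}
\item[(E1)] $\delta$ is a power of $p$, and $q$ is not a power of $\delta$;
\item[(E2)] $p$ is odd, $p\mid\delta$, $\delta\equiv2\pmod4$ and $q\equiv1\pmod4$;
\item[(E3)] $p=2$, $\delta\equiv4\pmod 8$ and $m$ is odd.
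\end{enumerate}
Put $\eps(q,\delta)=1$ in all remaining cases.
\end{definition}

Note that $\eps(q,\delta)=2$ implies $p\mid\delta$ and $\delta\ge4$.

\subsection{Obstructions to codewords of weight $\delta$ and $\delta+1$}

Let $p\mid\delta$ and $n=\delta+1$. Consider, over any field of characteristic $p$, a separable polynomial
\begin{equation}\label{eq:quad}
F=X^{\delta+1}+aX^\delta+bX+c=(X+a)(X^\delta+b)+\Delta,\qquad \Delta=c-ab,\quad c\neq0,
\end{equation}
with roots $u_1,\dots,u_n$. Then $\Delta\ne0$, because $X^\delta+b$ has multiple roots. We first compute the discriminant of $F$ and its analogue in characteristic two, due to Berlekamp \cite{Ber}.

\begin{lemma}\label{lem:disc}
Let $\delta$ be even and $p\mid\delta$.
\begin{enumerate}
\item[(1)] If $p$ is odd, then $\Pi=\prod_{i<j}(u_i-u_j)$ satisfies $\Pi^2=(-1)^{\delta/2}\Delta^\delta$.
\item[(2)] Let $p=2$, $\delta\ge4$ and $\gamma=\sum_{i<j}u_i/(u_i+u_j)$. If $4\mid\delta$, then $\gamma^2+\gamma=\delta/4$. Otherwise $\gamma^2+\gamma\in ab/\Delta+\gf(2)$.
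\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $F'(u_i)=u_i^\delta+b=-\Delta/(u_i+a)$ and $\prod_i(u_i+a)=(-1)^n\Delta$. So $\prod_iF'(u_i)=\Delta^\delta$. The claim follows since $\binom n2\equiv\delta/2\pmod2$.

(2) Write $e_1,e_2$ for the elementary symmetric functions. For $i\ne j$ put $w_{ij}=u_i/(u_i+u_j)$, and put $r_i=\sum_{j\ne i}w_{ij}$ and $\nu=\binom n2$. Then $w_{ij}+w_{ji}=1$ and $\gamma^2+\gamma=\sum_{i<j}w_{ij}w_{ji}$.

We compute $e_2$ of all the $w_{ij}$ in two ways. Grouping them by the pair $\{i,j\}$ gives $\gamma^2+\gamma+\binom\nu2$. Grouping them by $i$ gives $e_2(r)+\binom n3$, because $w_{ij}w_{il}+w_{ji}w_{jl}+w_{li}w_{lj}=1$ for distinct $i,j,l$. Thus
\begin{equation}\label{eq:berl}
\gamma^2+\gamma=e_2(r)+\binom n3+\binom\nu2 .
\end{equation}
The second Hasse derivative of $F$ is $F^{[2]}=(\delta/2)X^{\delta-2}(X+a)$, and $r_i=u_iF^{[2]}(u_i)/F'(u_i)$.

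If $4\mid\delta$, then all $r_i$ vanish, $\binom n3$ is even and $\binom\nu2\equiv\delta/4\pmod2$. This is the first claim.

If $\delta\equiv2\pmod4$, then
\[
r_i=\frac{u_i^{\delta-1}(u_i+a)^2}{\Delta}=\frac{(bu_i+c)(u_i+a)}{\Delta u_i}=1+\frac{z_i}{\Delta},\qquad z_i=bu_i+\frac{ac}{u_i}.
\]
We have $e_1(u)=a$, $e_1(1/u)=b/c$ and $e_2(u)=e_2(1/u)=0$. Hence $e_1(z)=0$ and
\[
e_2(z)=abc\sum_{i\ne j}u_i/u_j=abc\,(ab/c+1)=ab\Delta .
\]
So $e_2(r)=\nu+ab/\Delta$, and \eqref{eq:berl} gives the second claim.
\end{proof}

The next lemma shows that, when $2p\mid\delta$, the sign of the twisted Frobenius map does not depend on $F$.

\begin{lemma}\label{lem:sign}
Let $2p\mid\delta$. Suppose that $F$ in \eqref{eq:quad} has coefficients in $\gf(q^2)$ and that $\tau:u\mapsto u^{-q}$ permutes its roots. Then $\tau$ is an odd permutation if and only if (E2) or (E3) holds.
\end{lemma}

\begin{proof}
Let $p$ be odd. The hypothesis gives $F^*=\bar cF$. So $\bar c=1/c$, $\bar a=b/c$ and $\bar b=a/c$, whence $\bar\Delta=\Delta/c^2$. By Lemma~\ref{lem:disc}, $\Pi=\eta\Delta^{\delta/2}$ with $\eta^2=(-1)^{\delta/2}$. Hence $\Pi^q=\eta^{q-1}\Pi/c^\delta$. On the other hand, $u_i^q=1/\tau(u_i)$ gives $\Pi^q=(-1)^{\delta/2}\sgn(\tau)\Pi/c^\delta$. Therefore $\sgn(\tau)=(-1)^{(\delta/2)(q+1)/2}$, which is $-1$ exactly in case (E2).

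Let $p=2$, so that $4\mid\delta$. Then $\gamma^q=\sum_{i<j}\tau(u_j)/(\tau(u_i)+\tau(u_j))$. Since $\binom n2$ is even, $\gamma^q+\gamma$ is the number of inversions of $\tau$ modulo $2$. By Lemma~\ref{lem:disc} we also have $\gamma^q+\gamma=\sum_{i=0}^{m-1}(\gamma^2+\gamma)^{2^i}=m\delta/4$. This integer is odd exactly in case (E3).
\end{proof}

We now obtain the lower bound. Case (E1) is also contained in \cite{WWH}, and the case $\delta\mid q+1$ is classical.

\begin{proposition}\label{prop:lower}
We have $d(q,\delta)\ge\delta+\eps(q,\delta)$, and $d(q,\delta)=\delta$ if and only if $\delta\mid q+1$.
\end{proposition}

\begin{proof}
A polynomial $X^\delta+b$ with $\delta$ distinct roots in $U$ exists exactly when $\delta\mid q+1$. By Lemma~\ref{lem:support} this proves the second statement. It remains to show that no $F_S$ has the form \eqref{eq:quad} when $\eps(q,\delta)=2$.

In cases (E2) and (E3), this follows from Lemma~\ref{lem:sign}, because $\tau$ is the identity on $S$. In case (E1), the map $u\mapsto u^\delta$ agrees on $S$ with the invertible linear fractional map $-(bu+c)/(u+a)$. So every cross-ratio $z$ of four points of $S$ satisfies $z^\delta=z$. Fixing three of the points, we obtain $\delta-2$ distinct cross-ratios, which exhaust $\gf(\delta)\setminus\{0,1\}$. Cross-ratios of points of $U$ lie in $\gf(q)$. Hence $\gf(\delta)\subseteq\gf(q)$, contrary to (E1).
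\end{proof}

\subsection{The exact value over large fields}

To show that there are no other obstructions, we construct a one-parameter family in $W_k$ with prescribed ramification.

\begin{lemma}\label{lem:family}
Let $q\ge(15(\delta+3)!)^2$, let $k=\eps(q,\delta)\ge1$, and put $n=\delta+k$. If $k=1$, assume that $\delta$ is not a power of $p$. Then there is a polynomial $F(t,X)$ over $\gf(q^2)$ with the following properties.
\begin{enumerate}
\item[(1)] $\deg_tF\le15$, the coefficient of each power of $t$ lies in $W_k$, and $\widetilde F\in\gf(q)[t,x]$.
\item[(2)] $\widetilde F$ is irreducible and separable of degree $n$ over $\Omega(t)$.
\item[(3)] The splitting field of $\widetilde F$ over $\gf(q)(t)$ has constant field $\gf(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following elements of $W_k+\pi W_k$, where $\pi$ is a variable:
\[
\Phi_1=X^n-\pi,\qquad \Phi_2=X^{n-1}(X-1)-\pi,
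\]
together with
\[
\begin{array}{ll}
\Phi_3=X^2(X^\delta+X^{\delta-1}+1)-\pi &\text{if }k=2,\\[2pt]
\Phi_3=(X-1)(X^\delta-1)-\pi,\qquad \Phi_4=X^{\delta+1}-X^\delta+\pi X\quad &\text{if }k=1.
\end{array}
\]
Choose $\theta_j\in\gf(q^2)$ so that all the $\theta_j$ and $\bar\theta_j$ are distinct. Extend $*$ by letting it fix $t$ and $\pi$. By the Chinese remainder theorem, there is a unique $F$ of degree in $t$ less than four times the number of the $\Phi_j$ such that, for all $j$,
\[
F\equiv\Phi_j(t-\theta_j,X)\bmod(t-\theta_j)^2,\qquad F\equiv\Phi_j^*(t-\bar\theta_j,X)\bmod(t-\bar\theta_j)^2 .
\]
Its coefficients lie in $W_k$, and $F^*=F$ by uniqueness. This proves (1).

We factor $F$ over $\Omega((\pi))$ with $\pi=t-\theta_j$, for each $j$ in turn. At $\theta_1$ it is an Eisenstein polynomial, so $F$ is irreducible over $\Omega(t)$. By the congruence at $\theta_2$, both $X^n$ and $X^{n-1}$ occur in $F$, so $F$ is separable. The roots of $F$ and $\widetilde F$ correspond under a linear fractional map over $\Omega$, and (2) follows.

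Let $G\le S_n$ be the Galois group over $\Omega(t)$, and let $G'\supseteq G$ be the Galois group of $\widetilde F$ over $\gf(q)(t)$. Statement (3) says that $G=G'$. At $\theta_2$, the polynomial $F$ is the product of a linear factor and an Eisenstein factor of degree $n-1$. So $G$ is $2$-transitive.

\emph{Case 1: $k=2$, or $k=1$ and $p\nmid\delta$.} Here $\Phi_3(0,X)$ has one double root $x_0$, and its other roots are simple. (For $k=2$ we have $p\mid\delta$, so $X^\delta+X^{\delta-1}+1$ has derivative $-X^{\delta-2}$.) Also, $F(t,x_0)$ has a simple zero at $\theta_3$. So at $\theta_3$ the polynomial $F$ is a product of linear factors and one irreducible quadratic. Thus $G$ contains a transposition, and $G=S_n=G'$.

\emph{Case 2: $k=1$ and $p\mid\delta$.} The Newton polygon at $\theta_4$ has sides of lengths $1$, $\delta-1$ and $1$, and the middle side has slope $-1/(\delta-1)$. Since $p\nmid\delta-1$, the middle factor is irreducible with cyclic splitting field $\Omega((\pi^{1/(\delta-1)}))$. So $G$ contains a cycle of length $\delta-1=n-2$. The number $n-1=\delta$ is divisible by $p$ and is not a power of $p$, so it is not a prime power. Theorem~\ref{thm:jones} gives $G\supseteq A_n$. There are three possibilities.
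\begin{itemize}
\item If $\delta$ is odd, the $(\delta-1)$-cycle is odd, so $G=S_n$.
\item Let $p=2$ and $\delta\equiv2\pmod4$. Normalize $F$ as in \eqref{eq:quad}. At $\theta_3$ we have $a\equiv b\equiv1$ and $\Delta\equiv\pi$ modulo $\pi^2$. By Lemma~\ref{lem:disc}, $\gamma^2+\gamma$ has a simple pole there, so $\gamma\notin\Omega(t)$. Even permutations fix $\gamma$, so $G=S_n$.
\item Let $2p\mid\delta$. Choose $t_0\in\gf(q)$ at which the leading coefficients of $F$ and $\widetilde F$ and the discriminant of $\widetilde F$ are nonzero. A Frobenius element at $t_0$ generates $G'/G$. It has the cycle type of $u\mapsto u^{-q}$ on the roots of $F(t_0,X)$. Since $\eps(q,\delta)=1$, it is even by Lemma~\ref{lem:sign}, and so it lies in $G$.
\end{itemize}
In each case $G=G'$.
\end{proof}

We can now prove the main result on the minimum distance.

\begin{theorem}\label{thm:exact}
Let $\delta\ge2$ and let $q\ge(15(\delta+3)!)^2$ be a prime power. Then $\C_{(q,q+1,\delta,1)}$ has parameters
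\[
[\,q+1,\ q-2\delta+3,\ \delta+\eps(q,\delta)\,]_q .
\]
\end{theorem}

\begin{proof}
Put $k=\eps(q,\delta)$ and $n=\delta+k$. By Proposition~\ref{prop:lower}, we may assume that $k\ge1$, and it suffices to prove $d(q,\delta)\le n$. If $k=1$ and $\delta$ is a power of $p$, then $q$ is a power of $\delta$, and this is the theorem of \cite{LDMTT}. Otherwise take $F$ from Lemma~\ref{lem:family}. Let $L$ be the splitting field of $\widetilde F$ over $\gf(q)(t)$, and let $x_1,\dots,x_n$ be the roots.

Let $L_j=\Omega(t,x_1,\dots,x_j)$ have genus $g_j$ and degree $N_j$ over $\Omega(t)$. Then
\[
[L_j:L_{j-1}]\le n-j+1,\qquad [L_j:\Omega(x_j)]\le15N_j/n .
\]
Theorem~\ref{thm:cast}, applied to $L_{j-1}$ and $\Omega(x_j)$, gives $g_j/N_j\le g_{j-1}/N_{j-1}+15(n-j)/n$. Summing over $j$, we find that the genus $g$ of $L$ satisfies $2g\le15(n-1)\,n!$.

The constant field of $L$ is $\gf(q)$, and $\sqrt q\ge15n\cdot n!$. By the Hasse--Weil bound, the number of rational places of $L$ is at least
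\[
q+1-15(n-1)\,n!\sqrt q>15\,n!\sqrt q>30n\cdot n! .
\]
At most $30n$ values of $t$ are infinite or are zeros of the leading coefficient or the discriminant of $\widetilde F$. At most $n!$ places lie over each of them. So some rational place lies over another value $t_0\in\gf(q)$. Then $\widetilde F(t_0,x)$ has $n$ distinct roots in $\gf(q)$. Hence $F(t_0,X)\in W_k$ has $n$ distinct roots in $U$, and Lemma~\ref{lem:support} gives $d(q,\delta)\le n$.
\end{proof}

\begin{example}
Let $q$ satisfy the bound of Theorem~\ref{thm:exact}. Then $d(q,6)$ equals $6$ if $q\equiv5\pmod6$, equals $8$ if $q$ is a power of $9$, and equals $7$ otherwise. Likewise, $d(2^m,8)$ equals $9$ if $3\mid m$, and equals $10$ otherwise.
\end{example}

\subsection{An upper bound for all $q$ and $\delta$}

The next theorem needs no relation between $q$ and $\delta$. Its proof uses the whole space $W_k$ in place of a one-parameter family.

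\begin{theorem}\label{thm:upper}
For every prime power $q$ and every $\delta$ with $2\le\delta\le(q+1)/2$,
\[
\delta+\eps(q,\delta)\le d(q,\delta)\le\delta+3+24\,\delta\log_q\delta .
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. Put
\[
j=\lfloor12\,\delta\log_q\delta\rfloor+2,\qquad k=2j-1,\qquad n=\delta+k .
\]
We show that $d(q,\delta)\le n$. By the Singleton bound we may assume that $k\le\delta-2$. Then $\delta\ge5$ and $12\,\delta\log_q\delta<j-1<\delta/2$, so $q>\delta^{24}>n^2$.

Identify points of $\PP^1$ with linear forms up to scalars, and let
\[
V=\{(l_1,\dots,l_n)\in(\PP^1)^n:\ l_1\cdots l_n\in\widetilde W_k\},\qquad V'=V\cap\{l_1=l_2\}\subset(\PP^1)^{n-1}.
\]
Each is cut out by $e=\delta-k-1$ sections of an ample line bundle over $\gf(q)$, and each is finite over $\PP(\widetilde W_k)=\PP^{2k+1}$. By Lemma~\ref{lem:support}, it suffices to find a rational point of $V$ with distinct coordinates.

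\emph{Dimensions.} Every effective divisor of degree at most $k+1$ imposes independent conditions on $W_k$. Indeed, $W_k$ contains $wP_k$ for each $w\in W_0$, and $w$ can be chosen to be nonzero on the divisor. The same then holds for $\widetilde W_k$. In particular, the forms with a double root have codimension at least one. So $\dim V=r:=2k+1=n-e$ and $\dim V'=r-1$.

\emph{Singular loci.} Suppose that $f=l_1\cdots l_n\in\widetilde W_k$ has at least $n-k$ distinct roots. Varying $l_i$ moves $f$ in the directions $(f/l_i)P_1$. For $V$ we use all $i$, and for $V'$ we use $i\ge3$. By partial fractions, these directions span all multiples in $P_n$ of the form obtained by dividing $f$ by the distinct $l_i$ used. That form has degree at most $k+1$, so its multiples together with $\widetilde W_k$ span $P_n$. Hence $V$, respectively $V'$, is smooth at the point.

At a singular point, therefore, the multiple roots of $f$ have total multiplicity greater than $k+1=2j$. So $f$ vanishes on a divisor of degree $2j$ supported on at most $j$ points. Such divisors depend on at most $j$ parameters, and each imposes $2j$ conditions. Thus both singular loci have dimension at most $s=r-j$.

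\emph{Counting.} The variety $(\PP^1)^n$ is a disjoint union of $2^n$ affine cells, on which the equations have degree at most $n$. We have $n+e=2\delta-1$, $n+1\le2\delta$ and $en+3\le\delta^2$. By Theorem~\ref{thm:katz}, the constant $b+2^N$ in Lemma~\ref{lem:count} is at most $b_0=4^{\delta+1}\delta^{4\delta}$, for both $V$ and $V'$. So the number of rational points of $V$ with distinct coordinates is at least
\begin{align*}
\#V(\gf(q))-\tbinom n2\#V'(\gf(q))
&\ge q^{-e}(q+1)^{n-1}\Big(q+1-\tbinom n2\Big)-\Big(1+\tbinom n2\Big)b_0\,q^{r-(j-1)/2}\\
&\ge q^r\Big(\tfrac12-2\delta^2b_0\,q^{-(j-1)/2}\Big).
\end{align*}
This is positive, since $q^{(j-1)/2}>\delta^{6\delta}>4\delta^2b_0$ for $\delta\ge5$.
\end{proof}

\section{The $3$-transitive codes over small fields}\label{sec:ppower}

In this section $\delta=p^s<q$. The space $W_k=\langle X^\delta,Y^\delta\rangle P_k$ is then invariant under all linear substitutions, so $\widetilde W_k=W_k$. We may therefore identify $U$ with $\PG(1,q)$ and apply Lemma~\ref{lem:support} to subsets of $\gf(q)$. The following theorem shows that $d(q,\delta)$ can be much larger than $\delta+2$.

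\begin{theorem}\label{thm:ppower}
Let $q=p^m$, let $\delta=p^s$ with $1\le s<m$, and put $\rho=q/\delta$.
\begin{enumerate}
\item[(1)] $d(q,\delta)\ge(q-1)/(\rho-1)$, with equality if and only if $q$ is a power of $\rho$.
\item[(2)] If $s\nmid m$, then $d(q,\delta)>\delta+(\delta/2)^{1/\lceil m/s\rceil}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d=d(q,\delta)=\delta+k$, and let $S\subset U$ be the support of a codeword of weight $d$. Then $F_S=AX^\delta+B$ with $\deg A=k$, $\deg B\le k$ and $B\ne0$. By the minimality of $k$, the polynomials $A$ and $B$ are coprime. So $f=-B/A$ has degree $k$, and $u^\delta=f(u)$ on $S$.

(1) Raising this equation to the power $\rho$ gives $u^{-1}=f(u)^\rho$ on $S$. So $S$ consists of roots of $A^\rho-X(-B)^\rho$. This polynomial is nonzero, since its derivative is nonzero. Hence $d\le k\rho+1=(d-\delta)\rho+1$, which is the stated bound.

Equality requires $\rho-1\mid q-1$, that is, $q$ must be a power of $\rho$. Conversely, in that case put $k_0=(\delta-1)/(\rho-1)$. The polynomial $x^{\delta+k_0}-1\in W_{k_0}$ has $\delta+k_0=(q-1)/(\rho-1)$ distinct roots in $\gf(q)$, so the bound is attained.

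(2) Put $a=\lceil m/s\rceil$ and write $\delta^a=q\sigma$. Then $\sigma$ is a power of $p$ with $p\le\sigma\le\delta/p$. Let $f^{(i)}$ be obtained by raising the coefficients of $f$ to the power $\delta^i$. On $S$ we have
\[
u^{-\sigma}=u^{\delta^a}=\big(f^{(a-1)}\circ\dots\circ f^{(1)}\circ f\big)(u).
\]
The function $f$ is separable, for otherwise $A$, $B$ and $F_S$ would be polynomials in $X^p$. So the right side is a separable function of degree $k^a$, while the left side is inseparable. The two functions are different, so they agree at no more than $k^a+\sigma$ points. Hence $k^a\ge d-\sigma>\delta/2$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $s\ge3$, $\delta=2^s$ and $q=\delta^{s-1}/2$. Then $d(q,\delta)>\delta+\eps(q,\delta)$. Hence the bound on $q$ in Theorem~\ref{thm:exact} cannot be replaced by a polynomial in $\delta$.
\end{corollary}

\begin{proof}
Here $s\nmid m$ and $\lceil m/s\rceil=s-1$. So Theorem~\ref{thm:ppower}(2) gives $d(q,\delta)>\delta+2$.
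\end{proof}

Let $q=\rho^\ell$. For a $\gf(\rho)$-linear map $f$ of $\gf(q)$, the set $L_f=\{f(y)/y:y\in\gf(q)^*\}$ has at most $(q-1)/(\rho-1)$ elements. The sets $L_f$ of exactly this size, together with their images under $\PGL(2,q)$, are the \emph{maximum scattered $\gf(\rho)$-linear sets} of $\PG(1,q)$; see \cite{She}. For $\ell=2$ they are the blocks of the Witt design, and the next theorem then concerns the codes of \cite{LDMTT} with $q=\delta^2$.

\begin{theorem}\label{thm:scattered}
Let $\rho\ge3$ be a prime power, let $\ell\ge2$, and put $q=\rho^\ell$ and $\delta=\rho^{\ell-1}$. Then $\C_\delta$ has parameters
\[
\Big[\,q+1,\ q-2\delta+3,\ \frac{q-1}{\rho-1}\,\Big]_q ,
\]
and its dual is an almost MDS code with parameters $[q+1,2\delta-2,q-2\delta+3]_q$. The supports of the minimum weight codewords of $\C_\delta$ form a $3$-design, and every maximum scattered $\gf(\rho)$-linear set is a block.
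\end{theorem}

\begin{proof}
The parameters of $\C_\delta$ come from Theorem~\ref{thm:ppower}(1). For the dual we argue as in \cite{LDMTT}. A nonzero dual codeword has at most $2\delta-2$ zeros, and the dual is not MDS because $d(q,\delta)<2\delta-1$.

By \eqref{eq:subst}, the maps $\psi_\mu^\vee$ preserve $\C_\delta$. They act $3$-transitively, so the supports form a $3$-design.

Let $L_f$ be maximum scattered. The Dickson matrix of $y\mapsto f(y)-xy$ depends on $x$ only through its diagonal entries $(a_0-x)^{\rho^i}$, $0\le i<\ell$, where $a_0$ is a constant. Its determinant is therefore a polynomial in $W_{k_0}$ of degree $\delta+k_0$, where $k_0=1+\rho+\dots+\rho^{\ell-2}$. It vanishes at each of the $\delta+k_0$ points of $L_f$. By Lemma~\ref{lem:support}, $L_f$ is the support of a minimum weight codeword.
\end{proof}

\begin{example}
The code $\C_{(27,28,9,1)}$ has parameters $[28,12,13]_{27}$, and $\C_{(64,65,16,1)}$ has parameters $[65,35,21]_{64}$. Their automorphism groups induce $\PGaL(2,27)$ and $\PGaL(2,64)$ on the coordinates.
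\end{example}

\section{Summary and concluding remarks}\label{sec:concl}

We have studied the codes $\C_{(q,q+1,\delta,1)}$ without assuming that $q$ is a power of $\delta$. The contributions are as follows.
\begin{itemize}
\item Theorem~\ref{thm:exact} gives the minimum distance for every $\delta$ and every $q\ge(15(\delta+3)!)^2$. Corollary~\ref{cor:threshold} shows that a superpolynomial threshold is necessary.
\item Theorem~\ref{thm:upper} bounds the minimum distance for all $q$ and $\delta$. It implies that $d(q,\delta)\sim\delta$ when $\delta\to\infty$ and $\delta=q^{o(1)}$.
\item Theorem~\ref{thm:aut} gives the full automorphism group for $q\ge11$ and $3\le\delta\le(q-2)/2$. In this range it shows that the $3$-transitive codes of \cite{LDMTT,WZ} are the only ones.
\item Theorems \ref{thm:ppower} and \ref{thm:scattered} give lower bounds for the $3$-transitive codes, and a new infinite family with exact parameters whose minimum weight codewords hold $3$-designs.
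\end{itemize}

We have not determined $d(q,\delta)$ for every pair $(q,\delta)$. Below the threshold of Theorem~\ref{thm:exact}, and outside the exact families above and in the cited work, we obtain only bounds. The upper bound of Theorem~\ref{thm:upper} improves on the Singleton bound only when $\delta<q^{1/24}$. The true threshold for $d(q,\delta)=\delta+\eps(q,\delta)$ lies between $\delta^{\log_2\delta-1}/2$, for infinitely many $\delta$, and $\exp(O(\delta\log\delta))$; its order of growth is open. It would also be interesting to know whether the designs of Theorem~\ref{thm:scattered} have blocks that are not scattered linear sets.

\end{document}
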